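\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}

\title{A Parity Proof of the Capacity Formula for\\ Additive-Noise Sticky Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bernoulli additive-noise sticky channel lengthens each run of its input by one symbol with probability $p$. Bouette, Pearson, Con, and Ribeiro determined its capacity for all $p\leq 1/2$, and showed that it equals $\log\varphi$ precisely when $1/\varphi^2\leq p\leq 1/2$, where $\varphi$ is the golden ratio.

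We give a short proof of this result. It compares the length of an output run with a geometric random variable and looks only at whether each is even. No optimality criterion for capacity per unit cost and no generating functions are needed, and both ends of the interval acquire a direct meaning. With parity replaced by a residue modulo $m+1$, the argument also recovers the same authors' sharp bounds for noise with a given mean and support.
\end{abstract}

\section{Introduction}

Exact capacity formulas are rare for channels that insert, delete, or repeat symbols. This is so even for \emph{sticky} channels, which change the lengths of the runs (maximal blocks of equal symbols) of the input but not their number~\cite{Mit08}. Bouette, Pearson, Con, and Ribeiro~\cite{BPCR26} recently introduced a family of sticky channels for which such a formula exists, and found that the capacity stays constant over a whole interval of noise levels. Our goal is a proof of their formula that is short and shows where this interval comes from.

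\subsection{The channel and its runlength description}

\begin{definition}[\cite{BPCR26}]
Let $\cN$ be a distribution on $\N=\{0,1,2,\dots\}$. The \emph{additive-noise sticky channel} with noise $\cN$ takes a string in $\{0,1\}^n$ and adds an independent sample from $\cN$ to the length of each of its runs. Its capacity $\Capa(\cN)$ is the supremum of the rates, in bits per input symbol, that are achievable with vanishing average error probability.
\end{definition}

Throughout, $Z\sim\cN$ has finite mean $\mu$. An \emph{input} is a positive integer random variable $X$ with finite mean, independent of $Z$. Its \emph{output} is $Y=X+Z$, and its \emph{rate} is $I(X;Y)/\E[X]$. The following standard reduction goes back to Mitzenmacher~\cite{Mit08}. We prove it in Appendix~\ref{app:reduction}, so that no result of~\cite{BPCR26} is assumed.

\begin{lemma}\label{lem:reduction}
The capacity $\Capa(\cN)$ is the supremum of the rates of all inputs.
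\end{lemma}

\subsection{An overview of the results and of our proof}

\subsubsection{Bernoulli noise}

Write $C(p)$ for the capacity when $\Pr[Z=1]=p$ and $\Pr[Z=0]=1-p$. Let $\varphi=(1+\sqrt5)/2$, and let $h$ be the binary entropy function. Logarithms are in base $2$. If the sender uses only runs of odd length, then the receiver can undo the noise, and this strategy has rate $\log\varphi$. The main result of~\cite{BPCR26} consists of the next two theorems (Theorems~1.3 and~1.4 there).

\begin{restatable}{theorem}{plateau}\label{thm:plateau}
Every $p\in[0,1]$ satisfies $C(p)\geq\log\varphi$. Equality holds exactly when $1/\varphi^2\leq p\leq 1/2$.
\end{restatable}

\begin{restatable}{theorem}{formula}\label{thm:formula}
For $0\leq p\leq 1/2$, let $x_p$ be the unique positive root of $x-2^{-h(p)}x^p-1$. Then,
\[
C(p)=\begin{cases}
\log x_p, &\text{if } 0\leq p<1/\varphi^2,\\
\log\varphi, &\text{if } 1/\varphi^2\leq p\leq 1/2.
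\end{cases}
\]
\end{restatable}

\paragraph{The parity argument.}
Let $G_\varphi$ be the geometric distribution on $\{1,2,\dots\}$ with ratio $1/\varphi$. We observe that an input has rate above $\log\varphi$ if and only if its output is closer to $G_\varphi$, in Kullback--Leibler divergence, than a coin of bias $p$ is to a coin of bias $1/\varphi^2$. But $1/\varphi^2$ is the probability that a sample from $G_\varphi$ is even, and when $p\leq1/2$ every output is even with probability at least $p$. So for $1/\varphi^2\leq p\leq 1/2$, parity alone keeps the output too far from $G_\varphi$. The identity behind this observation also gives the remaining cases. The proofs are in Section~\ref{sec:bernoulli}.

\paragraph{Comparison with the original proof.}
The only earlier proof we know of is that of~\cite{BPCR26}. It tests candidate output distributions, one input letter at a time, against Abdel-Ghaffar's optimality criterion~\cite{AG93}, extended to infinite alphabets. The ``only if'' part of Theorem~\ref{thm:plateau} needs the converse of this criterion, which is established in~\cite[Appendix~B]{BPCR26} through weak derivatives of mutual information. For Theorem~\ref{thm:formula}, the authors solve a recurrence for the candidate outputs, divide generating functions, and analyze the signs of the Taylor coefficients.

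Here the letter-by-letter test becomes one use of data processing, and the converse criterion becomes the derivative of a sum of three terms. The sign condition is read off from our identity, after which the optimal input is checked by substitution. The optimal distributions themselves, including the geometric output for $p<1/\varphi^2$, are those found in~\cite{BPCR26}.

\subsubsection{General noise}

Fix $m\in\{1,2,\dots\}\cup\{\infty\}$. For $t>1$, let $\pi_t$ be the distribution on the integers $0\leq j\leq m$ with $\pi_t(j)\propto t^{-j}$. For finite $m$, let $\pi_1$ be uniform and let $\varphi_m>1$ be the solution of $t-t^{-m}=1$, so that $\varphi_1=\varphi$. For $m=\infty$, we read $t^{-m}$ as $0$ and set $\varphi_\infty=1$. As $t$ runs over $(1,\infty)$, the mean of $\pi_t$ decreases continuously and strictly from $m/2$ to $0$.

Our argument also gives the following statement, which combines Theorems~1.6 and~1.7 of~\cite{BPCR26}. Their parameter $\delta$ is our $1/u$.

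\begin{restatable}{theorem}{general}\label{thm:general}
Let $\cN$ have mean $\mu\in(0,\infty)$ and no mass above $m$.
\begin{enumerate}
\item If $\mu\geq m/2$, then $\Capa(\cN)\geq\log\varphi_m$, with equality if and only if $\cN=\pi_1$.
\item If $\mu<m/2$, choose $u>1$ so that $\pi_u$ has mean $\mu$. Then,
\[
\Capa(\cN)\geq\Capa(\pi_u)=\begin{cases}
\log\varphi_m, &\text{if } u\leq\varphi_m,\\
\alpha, &\text{if } u>\varphi_m,
\end{cases}
\]
where $\alpha$ is the least positive solution of $2^{\alpha\mu-H(\pi_u)}=2^\alpha-1$. In the second case, $\alpha>\log\varphi_m$.
\end{enumerate}
\end{restatable}

The proof is in Section~\ref{sec:general} and is not needed for the Bernoulli case. We do not revisit the asymptotic estimates or the bounded-runlength results of~\cite{BPCR26}.

\subsection{Further related work}

Bounding the output entropy by comparison with an exponential or geometric distribution, as in Lemma~\ref{lem:identity} below, is a classical step for timing channels; see Anantharam and Verd\'u~\cite{AV96} and Bedekar and Azizoglu~\cite{BA98}. These works are also the source of the mixture input and of the worst-case noise argument in Section~\ref{sec:geometric}. The latter argument is used in~\cite{BPCR26} too. What we add is the rewriting of this bound in terms of residues, in~\eqref{eq:parity} and~\eqref{eq:residue}, and its combination with data processing.

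Metya and Mukherjee~\cite{MM26} determined $C(p)$ in the complementary range $p>1/2$, confirming a conjecture of~\cite{BPCR26}. Kova\v{c}evi\'c~\cite{Kov26} found a different family of sticky channels for which zero-error codes achieve capacity. He also perturbs the input to prove strict inequalities, and the converse in our appendix follows his. The rate $\log\varphi_m$ appeared earlier as the zero-error capacity of a timing channel~\cite{KP14}.

\section{Preliminaries}

\subsection{Notation and basic facts}

We write $P_X$ for the distribution of $X$, $H$ for entropy, and $D(P\|Q)=\sum_y P(y)\log\frac{P(y)}{Q(y)}$. The divergence between coins of biases $a$ and $b$ is denoted by $d(a\|b)$. It increases with $a$ on $[b,1]$.

We use two textbook inequalities~\cite[Chapter~2]{CT06}. Gibbs' inequality says that $H(Y)\leq-\E[\log Q(Y)]$ for every distribution $Q$, and that $D(P\|Q)>0$ for $P\neq Q$. The data processing (or log-sum) inequality says that $D(P_A\|P_B)\geq D(P_{f(A)}\|P_{f(B)})$ for every function $f$.

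Finally, let $Q$ be positive and $D(P\|Q)<\infty$. Suppose that $\Delta$ has finite support and that $P+\eps\Delta$ is a distribution for small $\eps\geq 0$. Differentiating finitely many terms and using $\sum_y\Delta(y)=0$ gives
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0^+}D(P+\eps\Delta\|Q)=\sum_{y:\,\Delta(y)\neq0}\Delta(y)\log\frac{P(y)}{Q(y)}.
\end{equation}
Both sides are $-\infty$ if $\Delta(y)>0=P(y)$ for some $y$.

\subsection{Comparing the output with a geometric distribution}

For $t>1$, let $G_t(y)=(t-1)t^{-y}$ for $y=1,2,\dots$, and define
\[
F(t)=\mu\log t-\log(t-1)-H(Z).
\]

\begin{lemma}\label{lem:identity}
For every input $X$ and every $t>1$,
\begin{equation}\label{eq:identity}
I(X;Y)-\E[X]\log t=F(t)-D(P_Y\|G_t).
\end{equation}
In particular, if $F(t)=0$ and some input has output distribution $G_t$, then $\Capa(\cN)=\log t$.
\end{lemma}
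\begin{proof}
The entropies involved are finite by Gibbs' inequality, since the means are finite. To get~\eqref{eq:identity}, add the equations $I(X;Y)=H(Y)-H(Z)$ and $D(P_Y\|G_t)=(\E[X]+\mu)\log t-\log(t-1)-H(Y)$. The last claim follows from $D\geq0$ and Lemma~\ref{lem:reduction}.
\end{proof}

\section{The Bernoulli channel}\label{sec:bernoulli}

A sample from $G_t$ is even with probability $\frac1{t+1}$. Since $d\big(p\,\|\,\frac1{t+1}\big)=p\log t+\log\frac{t+1}{t}-h(p)$, for Bernoulli noise we have
\begin{equation}\label{eq:parity}
F(t)=d\Big(p\,\Big\|\,\frac1{t+1}\Big)-\log\Big(t-\frac1t\Big).
\end{equation}

\subsection{When are odd runs optimal?}

We recall the first theorem.

\plateau*

\begin{proof}
For $p\in\{0,1\}$ the channel is deterministic and injective, so $C(p)=1$. Let $0<p<1$. Since $\varphi-1/\varphi=1$ and $\varphi+1=\varphi^2$, taking $t=\varphi$ in~\eqref{eq:identity} and~\eqref{eq:parity} gives
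\begin{equation}\label{eq:golden}
I(X;Y)-\E[X]\log\varphi=d(p\|\varphi^{-2})-D(P_Y\|G_\varphi).
\end{equation}

\emph{The lower bound.} Let $X_0$ take each odd value $n\geq 1$ with probability $\varphi^{-n}$. These numbers sum to $1/(\varphi-1/\varphi)=1$. The output determines $X_0$, so its rate is $H(X_0)/\E[X_0]=\log\varphi$.

\emph{Inside the interval.} Let $\varphi^{-2}\leq p\leq1/2$ and let $X$ be any input. Given $X$, the output is even with probability $p$ or $1-p$. Hence $q=\Pr[Y\text{ is even}]\geq p\geq\varphi^{-2}$, and data processing gives
\[
D(P_Y\|G_\varphi)\geq d(q\|\varphi^{-2})\geq d(p\|\varphi^{-2}).
\]
By~\eqref{eq:golden}, the rate of $X$ is at most $\log\varphi$.

\emph{Outside the interval.} For the input $X_0$, both sides of~\eqref{eq:golden} are zero, and the ratio $P_Y(y)/G_\varphi(y)$ is $(1-p)\varphi$ for odd $y$ and $p\varphi^2$ for even $y$. Move mass $\eps$ from the input value $1$ to the input value $2$. The probabilities of the outputs $1,2,3$ change by $-(1-p)\eps$, $(1-2p)\eps$, $p\eps$. By~\eqref{eq:derivative}, the derivative of $D(P_Y\|G_\varphi)$ at $\eps=0$ is
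\[
(1-2p)\log\frac{p\varphi}{1-p}.
\]
This is negative both for $p<\varphi^{-2}$ and for $p>1/2$. In these cases~\eqref{eq:golden} is positive for small $\eps>0$, and so $C(p)>\log\varphi$.
\end{proof}

\subsection{The capacity for $p\leq1/2$}

We now turn to the second theorem.

\formula*

\begin{proof}
The positive roots of $x-2^{-h(p)}x^p-1$ exceed $1$, and they are exactly the zeros of $F$. There is just one, because $F$ decreases strictly from $+\infty$ to $-\infty$. We have $C(0)=1=\log x_0$, so by Theorem~\ref{thm:plateau} we may assume that $0<p<\varphi^{-2}$.

Put $u=(1-p)/p>\varphi$. At $t=u$ the divergence in~\eqref{eq:parity} vanishes and the logarithm is positive. Thus $F(u)<0$, that is, $x_p<u$. We can therefore define an input by
\[
P_X(n)\propto x_p^{-n}-(-u)^{-n},
\]
an expression that is zero at $n=0$ and positive for $n\geq1$. In $P_Y(y)=(1-p)P_X(y)+pP_X(y-1)$ the powers of $-u$ cancel, because $1-p=pu$. Hence $P_Y(y)\propto x_p^{-y}$ for all $y\geq 1$. So the output distribution is $G_{x_p}$, and Lemma~\ref{lem:identity} gives $C(p)=\log x_p$.
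\end{proof}

\begin{remark}
The upper bound for $p>1/2$ in~\cite[Theorem~1.5]{BPCR26} needs no further tools. In our notation, the argument given there is as follows. We have $u=(1-p)/p<1$ and $\E[(-u)^{Y-1}]=(1-p-pu)\,\E[(-u)^{X-1}]=0$. If $Q(y)=2^{-\lambda(y-p)-h(p)-\beta(-u)^{y-1}}$ sums to $1$ over $y\geq1$, then Gibbs' inequality gives $H(Y)\leq\lambda\E[X]+h(p)$. Hence $C(p)\leq\lambda$.
\end{remark}

\section{General noise}\label{sec:general}

In this section we run the same argument modulo $m+1$ to prove the following.

\general*

Since $\pi_t(j)=(t-1)t^{-j}/(t-t^{-m})$, the analogue of~\eqref{eq:parity} is
\begin{equation}\label{eq:residue}
F(t)=D(\cN\|\pi_t)-\log(t-t^{-m}).
\end{equation}

\subsection{When is zero-error coding optimal?}

\begin{proof}[Proof of item 1, and of item 2 for $u\leq\varphi_m$]
In these cases $m$ is finite. Let $R=(Y-1)\bmod(m+1)$, and note that the map $y\mapsto(y-1)\bmod(m+1)$ sends $G_t$ to $\pi_t$. By~\eqref{eq:identity} and~\eqref{eq:residue},
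\begin{equation}\label{eq:golden-m}
I(X;Y)-\E[X]\log\varphi_m=D(\cN\|\pi_{\varphi_m})-D(P_Y\|G_{\varphi_m}).
\end{equation}

\emph{The lower bound.} Let $X_0$ take each positive value $n\equiv1\pmod{m+1}$ with probability $\varphi_m^{-n}$. These numbers sum to $1/(\varphi_m-\varphi_m^{-m})=1$. The output determines $X_0$, so its rate is $\log\varphi_m$ for every $\cN$.

\emph{Equality for $\cN=\pi_u$ with $1\leq u\leq\varphi_m$.} The function $\ell=\log(\pi_u/\pi_{\varphi_m})$ is non-decreasing, while $\pi_u$ is non-increasing. Given $X$, the distribution of $R$ is a cyclic shift of $\pi_u$, so the rearrangement inequality gives $\E[\ell(R)]\geq\E[\ell(Z)]$. By data processing,
\[
D(P_Y\|G_{\varphi_m})\geq D(P_R\|\pi_{\varphi_m})=D(P_R\|\pi_u)+\E[\ell(R)]\geq\E[\ell(Z)]=D(\pi_u\|\pi_{\varphi_m}).
\]
Thus~\eqref{eq:golden-m} is never positive, and $\Capa(\pi_u)=\log\varphi_m$.

\emph{Strict inequality for $\cN\neq\pi_1$ with $\mu\geq m/2$.} For the input $X_0$, the ratio $P_Y(y)/G_{\varphi_m}(y)$ equals $\cN(j)/\pi_{\varphi_m}(j)$, where $j=(y-1)\bmod(m+1)$. Take mass $\eps$ from the input value $1$ and spread it evenly over $1,\dots,m+1$. This changes finitely many output probabilities, and it adds $\eps(\pi_1-\cN)$ to $P_R$. If some $\cN(j)$ is zero, then by~\eqref{eq:derivative} the derivative of $D(P_Y\|G_{\varphi_m})$ at $\eps=0$ is $-\infty$. Otherwise, it is
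\[
\sum_{j=0}^m\big(\pi_1(j)-\cN(j)\big)\log\frac{\cN(j)}{\pi_{\varphi_m}(j)}
=-D(\pi_1\|\cN)-D(\cN\|\pi_1)-\Big(\mu-\frac m2\Big)\log\varphi_m<0.
\]
Either way,~\eqref{eq:golden-m} is positive for small $\eps>0$.
\end{proof}

\subsection{Geometric outputs and worst-case noise}\label{sec:geometric}

\begin{proof}[Proof of item 2 for $u>\varphi_m$]
First take $Z\sim\pi_u$. By~\eqref{eq:residue}, $F(u)<0$. If $m$ is finite then~\eqref{eq:residue} also gives $F(\varphi_m)>0$, and if $m=\infty$ then $F(t)\to\infty$ as $t\downarrow1=\varphi_\infty$. So $F$ has a zero in $(\varphi_m,u)$.

Let $t$ be any zero of $F$ in $(1,u)$. We construct an input with output distribution $G_t$. Let $P_W(n)\propto u^{-n}$ on the positive integers $n\equiv1\pmod{m+1}$, with $W=1$ if $m=\infty$. Then $W+Z\sim G_u$. Let $V$ be independent of $(W,Z)$, with $P_V(k)$ proportional to $1$ for $k=0$ and to $(1-t/u)t^{-k}$ for $k\geq1$. For $X=W+V$, a telescoping sum gives
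\[
P_Y(y)\propto u^{-y}\Big(1+\sum_{k=1}^{y-1}\big((u/t)^k-(u/t)^{k-1}\big)\Big)=u^{-y}(u/t)^{y-1}\propto t^{-y}.
\]
By Lemma~\ref{lem:identity}, $\Capa(\pi_u)=\log t$. In particular, $F$ has only one zero in $(1,u)$. It is therefore the least zero of $F$, which means that $\log t=\alpha$, and it exceeds $\varphi_m$.

Now keep this $X$, take an independent $Z'\sim\cN$, and let $Y'=X+Z'$. For each $y\geq 1$, the function $x\mapsto P_X(x)\pi_u(y-x)/G_t(y)$ is a distribution, namely that of $X$ given $Y=y$. Using it in Gibbs' inequality to bound $H(X|Y')$, we get
\[
I(X;Y')=H(X)-H(X|Y')\geq\E\Big[\log\frac{\pi_u(Z')}{G_t(X+Z')}\Big].
\]
The logarithm is an affine function of $(X,Z')$, and $\E[Z']=\E[Z]$. So we may replace $Z'$ by $Z$ on the right, which turns it into $I(X;Y)=\alpha\E[X]$. Hence $\Capa(\cN)\geq\alpha$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:reduction}}\label{app:reduction}

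Let $c$ be the supremum of the rates of all inputs.

\paragraph{Converse.}
Let $A$ be a random string in $\{0,1\}^n$ and let $B$ be the received string. Let $S$ record the first bit and the number of runs of $A$, so that $S$ takes at most $2n$ values. Given $S=s$, the strings $A$ and $B$ are described by their runlengths $(X_i)$ and $(Y_i)$, and the channel between these is memoryless. Therefore,
\[
I(A;B\mid S=s)\leq\sum_i I(X_i;Y_i\mid S=s)\leq c\sum_i\E[X_i\mid S=s]=cn.
\]
Hence $I(A;B)\leq cn+\log(2n)$, and Fano's inequality gives $\Capa(\cN)\leq c$.

\paragraph{Achievability.}
Fix an input $X$ and $0<\eta<I(X;Y)$, and let $k=\lfloor n/(\E[X]+\eta)\rfloor$. Draw $\lceil2^{k(I(X;Y)-\eta)}\rceil$ vectors of length $k$ with independent entries of distribution $P_X$. Shannon's random coding theorem says that these vectors can be decoded over the memoryless channel $x\mapsto x+Z$ with an error probability that, averaged over the message and the draw, tends to $0$ as $k\to\infty$. (The proof in~\cite[Section~7.7]{CT06} applies as written, since it uses only the weak law of large numbers and the finiteness of $H(X)$ and $H(Y)$.)

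Encode a vector with sum less than $n$ as $k$ runs of the given lengths, followed by one more run that brings the length to $n$. Encode any other vector arbitrarily. The receiver discards the last run and decodes the remaining runlengths. Since $n\geq k(\E[X]+\eta)$, the transmitted vector has sum less than $n$ with probability tending to $1$. So some draws give codes with vanishing error and rate tending to $(I(X;Y)-\eta)/(\E[X]+\eta)$. Letting $\eta\to0$ and taking the supremum over $X$ gives $\Capa(\cN)\geq c$. \qed

\end{document}
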